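\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bD{{\mathbb D}}
\newcommand\bE{{\mathbb E}}
\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\bK{{\mathbb K}}
\newcommand\bL{{\mathbb L}}
\newcommand\bM{{\mathbb M}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}

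\title{Type-I permanence without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Chirvasitu's theorem that a twisted crossed product
  $A\rtimes_{\alpha,\tau}\mathbb{E}$ over a closed, normal, cocompact subgroup
  $\mathbb{N}\trianglelefteq\mathbb{E}$ is (post)liminal whenever $A$ is. Each
  generator of the crossed product is the common row and column integral of a
  continuous kernel, and this exhibits the crossed product as a subquotient of
  $A\otimes\mathcal{K}$. The argument uses no coactions, duality, imprimitivity
  or separability.

  We also shorten the proofs of two companion results, on descent of the type-I
  property to discrete normal subgroups and on (linearly) type-I-preserving groups.
\end{abstract}

\noindent {\em Key words: locally compact group; type I; liminal; twisted crossed
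product; cocompact subgroup; integral operator}

\vspace{.5cm}

\noindent{MSC 2020: 22D10; 22D25; 46L05; 46L55}

\tableofcontents

\section*{Introduction}

A $C^*$-algebra is {\it liminal} if it acts by compact operators in all of its
irreducible representations, and {\it postliminal} (or {\it of type I}) if each of
its non-zero quotients has a non-zero liminal ideal. The same terms apply to a
locally compact group through its full $C^*$-algebra; see
\cite[Chapters 4, 9 and 13]{dixc} for background.

Our subject is the behavior of these properties in extensions
\begin{equation*}
  \{1\}\to \bN\to \bE\to \bG\to \{1\}
\end{equation*}
with $\bG$ compact. The main theorem of \cite{chi} (Theorem 2.2 there) says that
both survive, in the generality of Green's twisted actions \cite{gr-tw}. We reprove
it in the following form, which drops the separability and second-countability
hypotheses (Theorem \ref{th:tw}).

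\begin{theoremN}
  Suppose the locally compact group $\bE$ acts on a $C^*$-algebra $A$, with a twist
  over a closed, normal, cocompact subgroup $\bN$. Then $A\rtimes_{\alpha,\tau}\bE$
  is a quotient of a $C^*$-subalgebra of $A\otimes\cK$. It is therefore liminal if
  $A$ is liminal, and postliminal if $A$ is postliminal.
\end{theoremN}

The earlier approaches known to us are the following.
\begin{itemize}
\item Kallman \cite{kal1} lifts the type-I property of groups along closed subgroups
  of finite covolume, drawing on Tomiyama's work on conditional expectations
  \cite{tom}. That result does not address liminality.
\item Landstad \cite{land} treats ordinary crossed products by compact groups.
\item The proof in \cite{chi} equips $B:=A\rtimes_{\alpha,\tau}\bE$ with the dual
  coaction of $\bG$, embeds $B$ in the crossed product by that coaction, and
  identifies the latter with $A\otimes\cK$ by Quigg's duality theorem
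  \cite[Theorem 3.6]{qg}. Green's imprimitivity theorem \cite{gr-tw} is an
  alternative source for such an embedding.
\item Abadie \cite{abadie} realizes the crossed product by the dual coaction of a
  Fell bundle as an algebra of kernels, and shows that it is (post)liminal exactly
  when the unit fiber is. This too yields the theorem, once full and reduced
  algebras are identified.
\end{itemize}

The work in the last two items goes into constructing a faithful morphism out of $B$
and identifying its target. Our observation is that a morphism {\it onto} $B$ serves
equally well and requires almost no construction. If all rows and columns of a square
matrix have the same sum, then the constant vectors reduce the matrix, and
compressing to them recovers that sum. We write each generator of $B$ as such a sum,
for a continuous matrix with entries in $A$ (up to a unitary change of coordinates).
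Compression to a reducing subspace is automatically a $*$-morphism, so there is no
multiplicativity, boundedness or faithfulness to verify. The only inputs are Weil's
integration formula and the fact, also used in \cite{chi}, that (post)liminality
passes to subalgebras and quotients.

The ingredients have a history. Our kernels are of the kind used in Takai duality
\cite{abadie} and in the study of compact induced representations \cite{bs}, and our
isometry is a version of the usual inclusion of a representation in the one induced
from its restriction. The contribution lies in combining them so that neither theory
is needed.

The introduction of \cite{chi} announces two further theorems, which also admit short
proofs. The first is a partial converse, obtained there through Mackey obstructions
and pro-Lie structure theory. A tensor product replaces both, and cocompactness turns
out to be superfluous (Theorem \ref{th:desc}).

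\begin{theoremN}
  In a second-countable type-I locally compact group $\bE$, a discrete normal
  subgroup $\bN$ is of type I provided $\bN$ is finitely generated or $\bE$ is Lie.
\end{theoremN}

The second describes (linearly) type-I-preserving groups in several classes. It is
Theorem \ref{th:pres} below, proved without group cohomology. We treat the version
stated in the introduction of \cite{chi}, and not the refinements in \S 3 of that
paper. Neither companion result is used in proving the main theorem.

\section{Preliminaries}\label{se:prel}

We write $\cK$ for the compact operators on a Hilbert space, and call a quotient of a
$C^*$-subalgebra a {\it subquotient}. Three standard facts will be used.

\begin{enumerate}[(a)]
\item\label{it:her} {\bf Heredity.} Subquotients of (post)liminal $C^*$-algebras are
  (post)liminal \cite[Propositions 4.2.4 and 4.3.5]{dixc}. If $A$ is (post)liminal
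  then so is $A\otimes\cK$, since its irreducible representations are the
  $\sigma\otimes\mathrm{id}$ with $\sigma$ irreducible and its closed ideals are the
  $I\otimes\cK$.

\item\label{it:weil} {\bf Weil's formula} \cite[\S 2.6]{folland}. Let
  $\bN\trianglelefteq\bE$ be closed with $\bG=\bE/\bN$ compact. Left Haar measures
  can be normalized so that $\bG$ has mass $1$ and
  \begin{equation*}
    \int_{\bE}h(s)\,ds=\int_{\bG}\int_{\bN}h(sn)\,dn\,d(s\bN),\quad h\in C_c(\bE).
  \end{equation*}
  In particular, {\it some compactly supported probability measure $\mu$ on $\bE$
  projects to the Haar measure of $\bG$}: take $0\le c\in C_c(\bE)$ vanishing
  identically on no coset, and set $d\mu(s):=c(s)\,ds\big/\int_{\bN}c(sn)\,dn$.

\item\label{it:ker} {\bf Continuous kernels.} Let $\mu$ be a Radon probability
  measure on a compact Hausdorff space $X$, let $C\subseteq B(\cH)$ be a
  $C^*$-algebra, and let $k:X\times X\to C$ be norm-continuous. The operator
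  \begin{equation*}
    (T_k\eta)(s):=\int_X k(s,t)\eta(t)\,d\mu(t)
    \quad\text{on}\quad L^2(X,\cH)=\cH\otimes L^2(X,\mu)
  \end{equation*}
  belongs to $C\otimes\cK$, and its adjoint has kernel $k(t,s)^*$. Indeed,
  $\|T_k\|\le\sup\|k(s,t)\|$, and partitions of unity approximate $k$ uniformly by
  finite sums of kernels $\phi(s)\psi(t)x$ with $\phi,\psi\in C(X)$ and $x\in C$.
\end{enumerate}

\section{Cocompact embeddings}\label{se:coco}

\subsection{Lifting}

\begin{definition}\label{def:tw}
  Following \cite[\S 1]{gr-tw}, a {\it twisted action} $(A,\bE,\bN,\alpha,\tau)$
  consists of a continuous action $\alpha$ of $\bE$ on $A$ and a strictly continuous
  morphism $\tau$ from a closed normal subgroup $\bN$ to the unitary multipliers of
  $A$, with $\alpha_n=\mathrm{Ad}\,\tau(n)$ and $\alpha_s(\tau(n))=\tau(sns^{-1})$.

  A {\it covariant representation} is a non-degenerate representation $\pi$ of $A$
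  together with a unitary representation $U$ of $\bE$ on the same space $\cH$, such
  that
  \begin{equation*}
    U_s\pi(a)U_s^*=\pi(\alpha_s(a)),\qquad U_n\pi(a)=\pi(\tau(n)a)
    \qquad (s\in\bE,\ n\in\bN,\ a\in A).
  \end{equation*}
  The {\it twisted crossed product} $A\rtimes_{\alpha,\tau}\bE$ is the quotient of
  $A\rtimes_\alpha\bE$ by the common kernel of the integrated forms of these pairs.
  For a large enough direct sum $(\pi,U)$, it is thus the closed span of the operators
  \begin{equation}\label{eq:gen}
    b=\int_{\bE}\varphi(s)\,U_s\pi(a)\,ds,\qquad \varphi\in C_c(\bE),\ a\in A.
  \end{equation}
\end{definition}

Integrals of operators are understood in the strong topology.

\begin{theorem}\label{th:tw}
  For every twisted action $(A,\bE,\bN,\alpha,\tau)$ with $\bG:=\bE/\bN$ compact,
  $B:=A\rtimes_{\alpha,\tau}\bE$ is a subquotient of $A\otimes\cK$. In particular,
  if $A$ is liminal or postliminal then $B$ has the same property.
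\end{theorem}
\begin{proof}
  Realize $B$ on $\cH$ as in Definition \ref{def:tw}. Take $\mu$ as in
  (\ref{it:weil}), with compact support $X\subseteq\bE$, and define an isometry
  \begin{equation*}
    J:\cH\to L^2(X,\cH),\qquad (J\xi)(s):=U_s^*\xi.
  \end{equation*}
  Given a generator $b$ as in \eqref{eq:gen}, integrate along cosets only:
  \begin{equation*}
    F(s):=\int_{\bN}\varphi(sn)\,U_{sn}\pi(a)\,dn=U_s\,\pi(g(s)),
    \quad\text{where}\quad g(s):=\int_{\bN}\varphi(sn)\,\tau(n)a\,dn .
  \end{equation*}
  The function $g:\bE\to A$ is norm-continuous because $\varphi\in C_c(\bE)$. The
  function $F$ descends to $\bG$, where its integral is $b$ by Weil's formula. Haar
  measure on the compact group $\bG$ is invariant under translations and inversion, so
  \begin{equation}\label{eq:sums}
    \int_X F(st^{-1})\,d\mu(t)=b=\int_X F(ts^{-1})\,d\mu(t)
    \qquad\text{for all }s\in X.
  \end{equation}
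  The kernel
  \begin{equation*}
    k(s,t):=U_s^*F(st^{-1})U_t=\pi\big(\alpha_{t^{-1}}(g(st^{-1}))\big)
  \end{equation*}
  is norm-continuous with values in $\pi(A)$, so $T_k\in\pi(A)\otimes\cK$ by
  (\ref{it:ker}). The two halves of \eqref{eq:sums} give
  \begin{align*}
    (T_kJ\xi)(s)&=U_s^*\int_X F(st^{-1})\xi\,d\mu(t)=U_s^*b\,\xi,\\
    (T_k^*J\xi)(s)&=U_s^*\int_X F(ts^{-1})^*\xi\,d\mu(t)=U_s^*b^*\xi.
  \end{align*}
  That is, $T_kJ=Jb$ and $T_k^*J=Jb^*$.

  The subspace $J\cH$ therefore reduces the $C^*$-subalgebra of $\pi(A)\otimes\cK$
  generated by the $T_k$, as $b$ ranges over \eqref{eq:gen}. On that subalgebra
  $T\mapsto J^*TJ$ is a $*$-morphism sending $T_k$ to $b$, so its image is $B$. Since
  $\pi(A)\otimes\cK$ is a quotient of $A\otimes\cK$, this proves the first claim.
  The second follows from (\ref{it:her}).
\end{proof}

The group algebra $C^*(\bE)$ is a twisted crossed product
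$C^*(\bN)\rtimes_{\alpha,\tau}\bE$ \cite[p.199]{gr-tw}, whence:

\begin{corollary}\label{cor:ext}
  A locally compact group with a closed, normal, cocompact (post)liminal subgroup is
  (post)liminal. \qed
\end{corollary}

\subsection{Descent}

From here on groups are second-countable, as in \cite{chi}. Such a group is of type I
if and only if all of its factor representations generate type-I factors
\cite[Theorem 9.1]{dixc}, and the property passes to open subgroups
\cite[Proposition 2.4]{kal2}. The next result contains
\cite[Propositions 2.8 and 2.19]{chi}; the reduction to a central product comes from
that paper.

\begin{theorem}\label{th:desc}
  Let $\bN$ be a discrete subgroup of a type-I group $\bE$. If its centralizer $\bM$
  is open, then $\bN$ is of type I. The centralizer is open whenever $\bN$ is normal
  and either $\bN$ is finitely generated or $\bE$ is Lie.
\end{theorem}
\begin{proof}
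  Let $\pi$ be a factor representation of $\bN$. The group $\bD:=\bN\cap\bM$ is
  central in both $\bN$ and $\bM$, and $\pi$ is given on $\bD$ by a character $\chi$.
  The same character gives the action of $\bD$ in $\sigma:=\mathrm{Ind}_{\bD}^{\bM}\chi$.
  Any irreducible representation of $\sigma(C^*(\bM))$ thus provides an irreducible
  representation $\rho$ of $\bM$ with $\rho(d)=\chi(d)1$ for $d\in\bD$. Consequently
  \begin{equation*}
    nm\mapsto\pi(n)\otimes\rho(m),\qquad n\in\bN,\ m\in\bM
  \end{equation*}
  is a well-defined representation of $\bN\bM$, continuous because it is so on the
  open subgroup $\bM$. It generates the factor
  $\pi(\bN)''\,\overline{\otimes}\,B(\cH_\rho)$, which is of type I because $\bN\bM$
  is open in $\bE$. Its corner $\pi(\bN)''$ is then of type I as well.

  If $\bN$ is normal, each map $s\mapsto sns^{-1}$ from $\bE$ to the discrete group
  $\bN$ is locally constant. So every $n\in\bN$ has an open centralizer, which
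  contains the identity component of $\bE$. Either hypothesis now makes $\bM$ open.
\end{proof}

\section{Type-I-preserving groups}\label{se:pres}

\begin{definition}[\cite{chi}]
  We call $\bG$ {\it type-I-preserving} when every semidirect product
  $\bN\rtimes\bG$ with $\bN$ of type I is of type I. We call it {\it linearly}
  type-I-preserving when this holds for $\bN=V$ a finite-dimensional real
  representation.
\end{definition}

Both properties pass to quotients of $\bG$, and compact groups have both by Corollary
\ref{cor:ext}. We use the following classical results.
\begin{itemize}
\item A locally compact abelian group is the product of some $\bR^d$ and a group with
  a compact open subgroup \cite[Theorem 4.2.1]{de}.
\item Connected nilpotent Lie groups and identity components of real linear algebraic
  groups are of type I \cite[Theorem 7.8]{folland}.
\item For second-countable locally compact $Y$ and $\bG$, if $C_0(Y)\rtimes\bG$ is of
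  type I then the orbit space $Y/\bG$ is $T_0$ \cite{goot}.
\end{itemize}
The first lemma is Mautner's familiar obstruction, also used in \cite{chi}.

\begin{lemma}\label{le:no}
  Neither $\bR$ nor a countable discrete abelian group of unbounded order is linearly
  type-I-preserving.
\end{lemma}
\begin{proof}
  Suppose a continuous morphism $\chi:\bG\to\bT^d$ has non-closed image, and let
  $\bG$ act diagonally on $\bC^d$ through $\chi$. Then
  $C^*(\bC^d\rtimes\bG)\cong C_0(\bC^d)\rtimes\bG$. The cosets of $\chi(\bG)$ in
  $\overline{\chi(\bG)}\subset\bC^d$ are distinct orbits with the same closure, so
  this algebra is not of type I.

  For $\bR$, take $\chi(t)=(e^{it},e^{i\sqrt2t})$. If $\bG$ is countable abelian and
  all of its characters have closed image, these images are finite. The compact group
  $\widehat{\bG}$ is then the union of its closed subgroups $\{\chi:\chi^n=1\}$. By
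  Baire's theorem one of these is open, say of index $m$. Thus $mn$ annihilates
  $\widehat{\bG}$, and hence $\bG$.
\end{proof}

\begin{lemma}\label{le:yes}
  Let $\bA\trianglelefteq\bG$ be closed, abelian and of finite index, and suppose
  $\bA/\bK$ has bounded order for some compact open subgroup $\bK\le\bA$. Then $\bG$
  is linearly type-I-preserving.
\end{lemma}
\begin{proof}
  Let $\pi:\bG\to GL(V)$ be a representation and let $n$ annihilate $\bA/\bK$. The
  operators $\pi(a)$, $a\in\bA$, commute, and each lies in a compact group. After
  complexifying we may therefore assume $\pi(\bA)\subseteq\bT^d$. The group
  $\pi(\bA)/\pi(\bK)$ lies in the $n$-torsion of the torus $\bT^d/\pi(\bK)$, so it is
  finite. Hence $V\times(\bA\cap\ker\pi)$ is a closed, abelian, normal, cocompact
  subgroup of $V\rtimes\bG$, and Corollary \ref{cor:ext} applies.
\end{proof}

\begin{theorem}\label{th:pres}
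  Let $\bG$ be a second-countable locally compact group.
  \begin{enumerate}[(1)]
  \item A discrete $\bG$ is type-I-preserving exactly when it is finite. It is
    linearly type-I-preserving if some abelian subgroup of bounded order has finite
    index.
  \item An abelian $\bG$ is linearly type-I-preserving exactly when $\bG/\bK$ has
    bounded order for some compact open subgroup $\bK$.
  \item A nilpotent $\bG$ is type-I-preserving exactly when it is compact.
  \item A connected, semisimple, linear Lie group $\bG$ is linearly type-I-preserving.
  \item A connected solvable Lie group $\bG$ is linearly type-I-preserving exactly
    when $\bG_{ab}:=\bG/\overline{[\bG,\bG]}$ is compact, that is, when $\bR$ is not
    a quotient of $\bG$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  {\bf Part (1).} For infinite $\bG$ consider, as in \cite{chi}, the wreath product
  $(\bigoplus_{\bG}\bZ/2)\rtimes\bG$. An element $(f,1)$ with $f\ne0$ has infinitely
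  many conjugates under $\bG$. An element $(f,g)$ with $g\ne1$ has the infinitely
  many conjugates $(f+\delta_h+\delta_{gh},g)$, $h\in\bG$. The regular representation
  thus generates a $\mathrm{II}_1$ factor, and $\bG$ is not type-I-preserving. The
  linear claim is Lemma \ref{le:yes}, with $\bA$ the normal core of the given subgroup
  and $\bK$ trivial.

  {\bf Part (2).} Sufficiency is Lemma \ref{le:yes}. Conversely, Lemma \ref{le:no}
  first excludes a factor $\bR^d$ with $d\ge1$, so that there is a compact open
  subgroup $\bK$, and then forces $\bG/\bK$ to have bounded order.

  {\bf Part (3).} If $\bG$ is type-I-preserving, then $\bG_{ab}$ has no factor $\bR$
  by Lemma \ref{le:no} and no infinite discrete quotient by (1). It is therefore
  compact. We deduce that $\bG$ is compact, by induction on the length $c$ of the
  closed lower central series $\bG=\bG_1\supseteq\cdots\supseteq\bG_c\ne\{1\}$.

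  The case $c=1$ is clear. For $c\ge2$ the group $\bL:=\bG_c$ is central, and
  $\bG/\bL$ is compact by induction. The commutators $[g,h]$ with $g\in\bG$ and
  $h\in\bG_{c-1}$ depend only on $g\bL$ and $h\bL$, so they form a compact set
  $S\subseteq\bL$. This set generates $\bL$ topologically, and it is closed under
  powers because $[g,h]^m=[g,h^m]$. A character of $\bL$ with positive real part on
  $S$ must then be trivial. So $\widehat{\bL}$ is discrete, and $\bL$ and $\bG$ are
  compact.

  {\bf Part (4).} Here we keep the argument of \cite{chi}. Adding a faithful
  representation $W$ to the given one $V$ realizes $\bG$ as an analytic subgroup of
  $GL(V\oplus W)$. Semisimple Lie algebras of matrices are algebraic
  \cite[Corollary 7.9]{borel}, so $\bG$ is the identity component of a real algebraic
  group $\bH$ preserving $V$. Then $V\rtimes\bG$ is the identity component of the real
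  algebraic group $V\rtimes\bH$, and is of type I.

  {\bf Part (5).} We have $\bG_{ab}\cong\bR^d\times\bT^m$, and $\bR$ is a quotient of
  $\bG$ precisely when $d\ge1$. Lemma \ref{le:no} rules that case out. If $d=0$, the
  connected normal subgroup $\bM:=\overline{[\bG,\bG]}$ is cocompact. By Lie's theorem
  it acts unipotently in every finite-dimensional representation of $\bG$, in
  particular on the given $V$ and on the Lie algebra of $\bG$. By Engel's theorem the
  connected Lie group $V\rtimes\bM$ is nilpotent, hence of type I, and Corollary
  \ref{cor:ext} lifts this to $V\rtimes\bG$.
\end{proof}

\end{document}
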